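\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\minor}{\preccurlyeq}

\newtheorem*{UbqConj}{The Ubiquity Conjecture}
\newtheorem{mainresult}{Theorem}

\title[Ubiquity and better-quasi-ordering]{The Ubiquity Conjecture and the better-quasi-ordering of finite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Andreae's Ubiquity Conjecture, restricted to graphs with finite blocks, is equivalent to the conjecture that the finite graphs are better-quasi-ordered by minors. The unrestricted Ubiquity Conjecture implies that all locally finite graphs are better-quasi-ordered, and for graphs without a half-grid minor the converse holds too. The proofs rest on a planar graph in which Halin's theorem on disjoint rays fails once the rays have to pass numbered checkpoints in order.
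\end{abstract}

\maketitle

\section{Introduction}

\noindent Two rays of a graph belong to the same \emph{end} if no finite set of vertices separates them. An end is \emph{thick} if it contains infinitely many disjoint rays, and \emph{thin} otherwise. In 1965, Halin~\cite{H65} proved that a graph, or an end, which contains $n$ disjoint rays for every $n\in\N$ contains infinitely many disjoint rays. He also proved that every thick end contains a subdivided hexagonal half-grid. Kurkofka, Melcher and Pitz~\cite{KMP} showed that the vertical rays of this grid can be picked from any prescribed infinite family of disjoint rays in the end.

Control over prescribed rays in a thick end is also the main issue when one tries to extend the first of Halin's theorems from rays to other graphs. A graph $G$ is \emph{ubiquitous} if every graph that contains $n$ disjoint $G$-minors for every $n\in\N$ contains infinitely many disjoint $G$-minors. The following conjecture of Andreae~\cite{A02} is one of the best-known open problems about infinite graphs.

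\begin{UbqConj}
Every connected, locally finite graph is ubiquitous.
\end{UbqConj}

Carmesin~\cite{C23} showed that connectedness is needed. Andreae~\cite{A13} proved the conjecture for graphs whose blocks are finite, provided that they have finitely many ends or bounded tree-width. Bowler, Elbracht, Erde, Gollin, Heuer, Pitz and Teegen proved it for all graphs of bounded tree-width and for graphs with finitely many ends, all thin~\cite{U3}, as well as for graphs with nowhere-linear end structure~\cite{U2}.

The proofs in \cite{A13,U3} use that certain classes of graphs are \emph{well-quasi-ordered} by the minor relation $\minor$. This means that they contain no \emph{bad sequence}, a sequence $A_1,A_2,\ldots$ with $A_m\not\minor A_n$ whenever $m<n$. The finite graphs are well-quasi-ordered by the graph minor theorem~\cite{GM20}. Two extensions of that theorem are long-standing open problems: Thomas's conjecture~\cite{T89} that the countable graphs are well-quasi-ordered, and the conjecture that the finite graphs are \emph{better-quasi-ordered}, a stronger property defined in Section~\ref{sec_bqo}. See Georgakopoulos~\cite{G25} for both.

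Our main result identifies the second problem with the case of the Ubiquity Conjecture that Andreae began to study.

\begin{mainresult}\label{thm_blocks}
Every connected, locally finite graph with finite blocks is ubiquitous if and only if the finite graphs are better-quasi-ordered by minors.
\end{mainresult}

The full conjecture implies more, namely a strong form of Thomas's conjecture for locally finite graphs. Let $\cT$ be the class of connected, locally finite graphs all of whose ends are thin. By Halin's grid theorem, these are the connected, locally finite graphs without a half-grid minor.

\begin{mainresult}\label{thm_general}
If the Ubiquity Conjecture holds, then the locally finite graphs are better-quasi-ordered by minors. Moreover, the following are equivalent:
\begin{itemize}
\item[\rm(i)] every graph in $\cT$ is ubiquitous;
\item[\rm(ii)] $\cT$ is better-quasi-ordered by minors;
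\item[\rm(iii)] $\cT$ is well-quasi-ordered by minors.
\end{itemize}
\end{mainresult}

These theorems do not decide the Ubiquity Conjecture, and we prove no converse for graphs with thick ends. They show that ordering theorems cannot be avoided in a proof of the conjecture, and that any bad sequence of locally finite graphs would refute it.

The closest precedent for the step from ubiquity to ordering is Andreae's non-ubiquitous graph in~\cite{A02}, which is uncountable and relies on the failure of well-quasi-ordering for uncountable graphs. For a countable $G$ there is an extra obstacle. The families of disjoint $G$-minors have to cross one another very often, but they must not create a $K_{\aleph_0}$ minor, as that would contain infinitely many disjoint $G$-minors. We overcome this in the plane. In a \emph{labelled graph} some edges, the \emph{gates}, carry a positive integer, their \emph{type}. A ray \emph{counts from $n$} if it traverses gates of types $n,n+1,n+2,\ldots$ in this order, possibly with other gates in between.

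\begin{mainresult}\label{thm_rays}
There is a locally finite, planar, labelled graph that contains any finite number of disjoint rays counting from $1$, but no infinite family of disjoint rays each of which counts from some number.
\end{mainresult}

For the step from ordering to ubiquity we rely on theorems from \cite{AJKP}, \cite{U3} and \cite{G25}, which we state where they are used.

\section{Rays that count}

\noindent The idea for Theorem~\ref{thm_rays} is as follows. Most numbers can be collected in two places, a corridor of small width $c$ and a more spacious alternative. The alternative zigzags across a corridor that offers smaller numbers. A ray which runs along that earlier corridor spoils the alternative for all rays, including itself. So it is forced into another corridor of width $c$, and so on forever, and all other rays have to follow.

\subsection*{Intervals} Formally, for $r\geq 1$ put
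\[M_r:=18r^2+1,\qquad L_r:=(r+1)M_r-1,\qquad s_r:=r(2r+3).\]
For every $c\geq1$ take a rooted tree whose root has \emph{generation} $c$, and in which every node of generation $r$ has $M_r$ linearly ordered children of generation $r+1$. The nodes of this tree have \emph{width} $c$. List the nodes of all these trees by generation, within a generation by width, and within a tree lexicographically. Every generation is finite. Following this list, cut the positive integers into consecutive intervals, giving $L_r$ numbers to each node of generation $r$. We identify the nodes with their intervals.

\subsection*{Rooms} To an interval $I$ of generation $r$ and width $c$ we assign a finite plane labelled graph $X(I)$, its \emph{room}, of the same generation and width. Note that $c\leq r$. Start with a rectangular grid with rows $0,1,\ldots,c+1$. Its columns are grouped from left to right into $r+1$ \emph{sections}. Each section consists of $M_r$ \emph{cells}, and each cell has $2L_{r+1}+1$ columns.

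Keep all vertical edges and all edges of the rows $1,\ldots,c$. In the rows $0$ and $c+1$ keep only the edges needed to join the columns of each section, from left to right, into one path that starts at the top of the first column. This path is the \emph{zigzag} of the section. As a section has an odd number of columns, its zigzag ends at the bottom. The \emph{doors} of the room are the endvertices of the zigzags and of the rows $1,\ldots,c$. There are at most $4r+2$ doors.

There are $L_r$ gaps between consecutive cells of the room. The $c$ edges of the rows $1,\ldots,c$ across the $i$th gap are gates, and their type is the $i$th element of $I$. In the $j$th cell of every section, the first $L_{r+1}$ horizontal edges of the zigzag are gates, and their types run through the $j$th child of $I$ in increasing order. Thus each of the rows $1,\ldots,c$ counts through $I$, and each zigzag counts through all the children of $I$.

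\subsection*{Layers} For every $a\geq 1$ we draw $a$ disjoint rays, which form \emph{layer $a$}. It proceeds in rounds $r=a,a+1,\ldots$. In round $r$ it first visits the rooms of generation $r-1$ and width less than $a$, passing through each along $a$ of its $r$ zigzags. It then visits the rooms of generation $r$ and width $c\geq a$, passing through each along $a$ of the rows $1,\ldots,c$. In both phases the rooms are taken in the order of our list. So no room is visited twice, and in round $r$ every ray of the layer counts through all intervals of generation~$r$.

This can be done in the plane. Draw the rooms of generation $r$ and width $c$ as disjoint squares inside $(r-\frac14,r+\frac14)\times(c+\frac13,c+\frac23)$, centred on the line $x=r$ and ordered from bottom to top. Let $h$ be the continuous function that is $0$ below $a-\frac14$, is $1$ above $a+\frac14$, and is linear in between. For $r=a,a+1,\ldots$ in turn, run up the curve $x=r-1+h(y)$ from $y=0$ to $y=r+1$, move right by $\frac12$, run down the curve $x=r-\frac12+h(y)$ to $y=0$, and move right by $\frac12$ again. This gives a simple polygonal curve that meets precisely the required rooms, in the required order. Replace it by $a$ parallel curves, and bend these near each visited room so that they follow the chosen rows or zigzags from door to door.

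Every bounded region is met by only finitely many layers. After a small perturbation it contains only finitely many points outside the rooms at which different layers meet. Turn these points and the starting points of the curves into vertices, and subdivide any parallel edges. Finally, attach to the first vertex of each ray of layer $a$ a new \emph{pendant path}, whose gates count through all generations before $a$. The resulting labelled graph $\Sigma$ is locally finite and planar, and every room is attached to the rest of $\Sigma$ at its doors only. Layer $a$ and its pendant paths form $a$ disjoint rays that count from $1$.

\subsection*{No infinite family} Suppose that $\cR$ is an infinite family of disjoint rays in $\Sigma$, and that each $R\in\cR$ counts from some number $n(R)$. By passing to tails we may assume that no ray in $\cR$ uses an edge of a pendant path. For $n\geq n(R)$ fix gates $g_n(R)$ of type $n$ that occur on $R$ in this order, and let $R_n$ be the subpath of $R$ from the second vertex of $g_n(R)$ to the first vertex of $g_{n+1}(R)$. The paths $R_n$, for all $R$ and $n$, are pairwise disjoint.

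Call $R$ \emph{faithful} to an interval $I$ of generation $r$ if $n(R)\leq\min I$ and $g_n(R)$ lies in $X(I)$ for all but at most $s_r$ numbers $n\in I$.

\begin{enumerate}[series=claims]
\item\label{faithful} If some $R\in\cR$ is faithful to $I$, then $I$ has a child $J$ such that every $Q\in\cR$ with $n(Q)\leq\min J$ is faithful to $J$.
\end{enumerate}

Let $I$ have generation $r$ and width $c$. Call a cell of $X(I)$ \emph{crossed} if it contains a path from its first to its last column that is part of some $R_n$ with $n\in I$. Every cell except the first and the last of the room lies between two gaps of consecutive types $n,n+1\in I$. If $g_n(R)$ and $g_{n+1}(R)$ lie in $X(I)$ and $R_n$ contains no door, then $R_n$ stays in the room, so this cell is crossed. Hence at most $2+2s_r+(4r+2)<M_r$ cells are not crossed. So there is a $j$ such that the $j$th cell of every section is crossed. Let $J$ be the $j$th child of $I$.

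Let $C$ be one of these $r+1$ cells, crossed by the path $P$. Let $Q\in\cR$ satisfy $n(Q)\leq\min J$; we allow $Q=R$. Suppose that $n,n+1\in J$ and that $g_n(Q)$ lies in $C$. If both $Q_n$ and $g_{n+1}(Q)$ lay in $C$, then $Q_n$ would join the top and the bottom of $C$. By planarity it would meet $P$, which is impossible. So $Q_n$ contains a vertex of $C$ that has a neighbour outside $C$, and such a vertex lies in the first or last column of $C$. These two columns have $2(c+2)$ vertices. Therefore $C$ contains $g_n(Q)$ for at most $2c+5\leq 2r+5$ numbers $n\in J$.

Every gate $g_n(Q)$ with $n\in J$ that is not in $X(J)$ lies in one of the $r+1$ cells. So there are at most $(r+1)(2r+5)=s_{r+1}$ such gates, which proves (\ref{faithful}).

\medskip

Now fix $R\in\cR$, and choose $c$ so large that the root $I$ of the tree of width $c$ satisfies $n(R)\leq\min I$. Outside the pendant paths, all gates with a type in $I$ lie in $X(I)$, so $R$ is faithful to $I$. Pick any $c+1$ rays from $\cR$. Applying (\ref{faithful}) to $R$ repeatedly, we reach an interval $J$ of width $c$ and some generation $r$ to which all of them are faithful. As $(c+1)s_r<L_r$, there is an $n\in J$ such that each of the $c+1$ rays uses a gate of type $n$ in $X(J)$. But $X(J)$ has only $c$ such gates. This contradiction proves Theorem~\ref{thm_rays}.\hfill\qed

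\section{From a bad sequence to a non-ubiquitous graph}

\noindent A \emph{model} of a graph $H$ in a graph $\Gamma$ is a family of disjoint connected \emph{branch sets} in $\Gamma$, one for each vertex of $H$, such that adjacent vertices have adjacent branch sets. If $H$ is locally finite, the branch sets can be shrunk to finite ones, and we always do this. If $H$ is $2$-connected, then $\Gamma$ has a block whose intersections with the branch sets still form a model of $H$; we say that this block \emph{hosts} the model.

A \emph{$k$-rooted} graph has an ordered list of $k$ distinct vertices, its roots, and \emph{rooted} means $1$-rooted. In a model of one $k$-rooted graph in another, the branch set of the $i$th root has to contain the $i$th root.

\begin{enumerate}[resume=claims]
\item\label{chain} Let $A_1,A_2,\ldots$ be a bad sequence of connected, locally finite, rooted graphs. Let $Z$ be an infinite, connected, locally finite graph that is not a minor of any $A_n$ and does not contain infinitely many disjoint $Z$-minors. Then some connected, locally finite graph $G$ is not ubiquitous. If $Z$ and all $A_n$ have finite blocks, then so does $G$, and if they lie in $\cT$, then so does $G$.
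\end{enumerate}

The finite rooted paths are well-quasi-ordered. So after discarding finitely many terms we may assume that no $A_n$ is a finite path.

Let $H_n$ consist of a $K_5$ on vertices $x,y,a,p,z$, its \emph{core}, and three \emph{limbs}: a copy of $A_n$, a path $P_n$ on $n$ vertices, and a copy of $Z$. Each limb is attached by one edge. These edges join $a$ to the root of $A_n$, $p$ to an endvertex of $P_n$, and $z$ to a fixed vertex of $Z$. Take disjoint copies of $H_1,H_2,\ldots$, write $W_n$ for the core of $H_n$ and $x_n,y_n,a_n,p_n,z_n$ for its vertices, and add the edges $y_nx_{n+1}$. This is $G$. The last sentence of (\ref{chain}) is clear.

Obtain $\Gamma$ from the graph $\Sigma$ of Theorem~\ref{thm_rays} by replacing every gate $vw$ of type $n$ with a copy of $H_n$ and the edges $vx,yw$. We call these copies \emph{gadgets}. Since $H_n$ is symmetric in $x$ and $y$, disjoint rays of $\Sigma$ that count from $1$ give disjoint subdivisions of $G$ in $\Gamma$. It remains to show that the vertex set of any model of $G$ in $\Gamma$ includes that of a ray of $\Sigma$ which counts from some number. Fix such a model.

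We first show that, for all large $n$, no branch set of $W_n$ lies inside a limb of $\Gamma$. Suppose that one lies inside the limb $L$. As only one edge leaves $L$, all five branch sets of $W_n$ meet $L$. The subgraph of $G$ induced by $y_n$ and $\bigcup_{i>n}H_i$ contains infinitely many disjoint copies of $Z$, so its model does not lie inside $L$. Hence that model contains both ends of the edge leaving $L$. This confines the model of $\bigcup_{i<n}H_i$ to $L$. If this happened for infinitely many $n$, then the whole model of $G$ would lie in the limb containing the branch set of $x_1$, which is impossible.

So let $n$ be large, and delete all limbs from $\Gamma$. What remains of the branch sets of $W_n$ is still a model of $K_5$. One of these sets lies in $C-x-y$ for some core $C$, since otherwise we could also delete $a,p,z$ from every core and find a $K_5$ minor in a subdivision of the planar graph $\Sigma$. Hence all five branch sets meet $C$, each in exactly one vertex. In particular, different values of $n$ give different cores. Let $D$ be the gadget with core $C$, a copy of $H_m$ say. We claim that $m=n$.

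The branch sets of $W_{n-1}$ and $x_n$ form a connected set that meets $C$ and another core. So this set contains $x$ or $y$, and that vertex belongs to the branch set of $x_n$. Similarly, the other of $x,y$ belongs to the branch set of $y_n$. Therefore the model of $H_n-x_n-y_n$ lies in $D-x-y$, and the branch sets of $a_n,p_n,z_n$ contain $a,p,z$ in some order. Thus the three limbs of $H_n$ have their models in three different limbs of $D$. The model of $Z$ can only lie in the copy of $Z$. Then the model of $A_n$ lies in $A_m$, and that of $P_n$ lies in $P_m$. The latter gives $n\leq m$. Adding to the branch set of the root of $A_n$ all vertices of $A_m$ in the branch set of $a_n$, we see that $A_n\minor A_m$ as rooted graphs. Our sequence is bad, so $m\leq n$, as claimed.

Hence, for all large $n$, the branch sets of $x_n$ and $y_n$ are joined by the edge $xy$ of a gadget that replaces a gate of type $n$. These branch sets contain a ray that starts at a vertex of $\Sigma$ and traverses all but finitely many of these edges in order. Replacing each of its passages through a gadget by the corresponding gate, we obtain the desired ray of $\Sigma$. This proves (\ref{chain}).

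\medskip

To apply (\ref{chain}) we need graphs $Z$. If a connected, locally finite graph has countably many ends, then its end space is countable and compact. So every end has a countable Cantor--Bendixson \emph{rank}. If the graph is infinite, then there is a largest rank, and only finitely many ends attain it.

\begin{enumerate}[resume=claims]
\item\label{rank} Let $H,H'\in\cT$ have countably many ends. A model of $H$ in $H'$ sends each end of $H$ to an end of $H'$ of at least the same rank. In particular, if $H$ is infinite, then it does not contain infinitely many disjoint $H$-minors.
\end{enumerate}

Indeed, since the branch sets are finite, the model turns disjoint rays into disjoint rays and induces a continuous map between the end spaces. This map is finite-to-one because the ends of $H'$ are thin. By induction on the rank, a continuous finite-to-one map never lowers ranks. Finally, each $H$-minor in $H$ contains a ray from one of the finitely many ends of largest rank, and these ends are thin.

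\begin{enumerate}[resume=claims]
\item\label{marker} Given countably many countable graphs without a $K_{\aleph_0}$ minor, there is a $2$-connected $Z\in\cT$ with countably many ends that is a minor of none of them. It has a unique end of largest rank, and this end contains two but not three disjoint rays.
\end{enumerate}

For $k\geq2$ and countable ordinals $\alpha$ we define graphs $Z(\alpha,k)$. Take disjoint $k$-cliques $Q_1,Q_2,\ldots$ and join consecutive ones completely. We call $Q_1$ the \emph{first clique}. This graph is $Z(0,k)$. If $\alpha>0$, choose a sequence $\beta_1,\beta_2,\ldots$ of ordinals below $\alpha$ in which each occurs infinitely often, and in addition join each $Q_i$ completely to the first clique of a new copy of $Z(\beta_i,k+1)$. By induction, $Z(\alpha,k)$ is a $2$-connected graph in $\cT$ with countably many ends. The end along the cliques $Q_i$ has rank $\alpha$ and contains $k$ but not $k+1$ disjoint rays, and all other ends have smaller rank. So it suffices to show that a countable graph $A$ with $Z(\alpha,2)\minor A$ for uncountably many $\alpha$ has a $K_{\aleph_0}$ minor.

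Call a tuple $(V_1,\ldots,V_k)$ of finite vertex sets of $A$ \emph{promising} if, for uncountably many $\alpha$, it consists of the branch sets of the first clique in some model of $Z(\alpha,k)$. There are only countably many tuples, so some pair is promising. Let $(V_1,\ldots,V_k)$ be promising. Given $\beta<\omega_1$, take such a model with $\alpha>\beta$, and contract $k$ disjoint paths of $Z(\alpha,k)$ from $Q_1$ to the first clique of a copy of $Z(\beta,k+1)$. This gives a model of $Z(\beta,k+1)$ whose first clique has finite branch sets $V'_1\supseteq V_1,\ldots,V'_k\supseteq V_k$ and $V'_{k+1}$. Some tuple $(V_1',\ldots,V'_{k+1})$ arises for uncountably many $\beta$, so it is promising. Repeating this step and taking unions yields a model of $K_{\aleph_0}$. This proves (\ref{marker}).

\section{Better-quasi-ordering}\label{sec_bqo}

\noindent A \emph{barrier} on an infinite set $N\subseteq\N$ is a family $\cB$ of non-empty finite subsets of $N$, none containing another, such that every infinite subset of $N$ has an initial segment in $\cB$. For $s,t\in\cB$ write $s\lhd t$ if there is an infinite $X\subseteq N$ such that $s$ is an initial segment of $X$ and $t$ is an initial segment of $X\setminus\{\min X\}$. A family $(A_s)_{s\in\cB}$ of graphs is a \emph{bad array} if $A_s\not\minor A_t$ whenever $s\lhd t$. A class of graphs is \emph{better-quasi-ordered} if it contains no bad array.

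Nash-Williams~\cite{NW} proved that the transfinite sequences over a better-quasi-order are better-quasi-ordered by embeddability. Viewing a graph as the sequence of its components, we may therefore restrict attention to connected graphs when showing that the finite, or the locally finite, graphs are better-quasi-ordered.

We first turn bad arrays into bad sequences. The construction follows the pattern of Pouzet's argument for transfinite sequences~\cite{P72}; Georgakopoulos~\cite{G25} has a counterpart for rayless graphs.

\begin{enumerate}[resume=claims]
\item\label{array} If there is a bad array of connected, locally finite graphs, then there is a bad sequence of connected, locally finite, rooted graphs. If the array lies in $\cT$, then so does the sequence. If the array consists of finite graphs, then the graphs in the sequence have finite blocks and countably many ends.
\end{enumerate}

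Let $(A_s)_{s\in\cB}$ be the array, and let $\cB^-$ be the set of non-empty initial segments of members of $\cB$. It contains no infinite chain of extensions. Moreover, if $s\in\cB^-\setminus\cB$, then $s\cup\{m\}\in\cB^-$ for all $m\in N$ with $m>\max s$. So we can define rooted graphs $G_s$ for $s\in\cB^-$ recursively.

For $s\in\cB$, let $G_s$ consist of a triangle $xyz$ with root $x$, a copy of $A_s$, and one edge from $z$ to $A_s$. For $s\notin\cB$, take a ray rooted at its first vertex, the \emph{spine}. Join each of its vertices to the root of a new \emph{pendant} copy of some $G_{s\cup\{m\}}$, using every $m\in N$ with $m>\max s$ infinitely often. These graphs have the additional properties listed in (\ref{array}). We make two observations about a rooted model of $G_s$ in $G_t$.

\smallskip
\emph{First, if $s\in\cB$, then $A_s\minor A_{t'}$ for some $t'\in\cB$ with initial segment $t$.} The triangle $xyz$ is hosted by a block of some copy $D$ of such a $G_{t'}$. The branch set of $x$ meets this block and contains the root of $G_t$, so it contains the root of $D$. If the block is the triangle of $D$, then the branch sets of $x,y,z$ use all three of its vertices. Otherwise the branch set of $x$ contains both ends of the edge by which $A_{t'}$ is attached. In both cases the model of $A_s$ lies in $A_{t'}$.

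\smallskip
\emph{Second, if $s,t\notin\cB$, then for every $m\in N$ with $m>\max s$ there is an $n>\max t$ such that $G_{s\cup\{m\}}\minor G_{t\cup\{n\}}$ as rooted graphs.} Let $Y$ be the union of the branch sets of the spine of $G_s$. It meets the spine of $G_t$ in an initial segment. If this is the entire spine, then the model of each pendant copy of $G_{s\cup\{m\}}$ lies in a pendant copy $D$ of some $G_{t\cup\{n\}}$. Otherwise the segment is finite, so the branch sets of a tail of the spine of $G_s$ lie in one such $D$. Then so do the models of all but at most one of the infinitely many copies of $G_{s\cup\{m\}}$ attached to this tail. In both cases we have a model of $G_{s\cup\{m\}}$ in $D$, and adding $Y\cap V(D)$ to the branch set of its root makes it a rooted model.

\smallskip
Now suppose that $G_{\{n_0\}}\minor G_{\{n_1\}}$ as rooted graphs, where $n_0<n_1$. Assume that we have found $n_0<\cdots<n_j$ such that $s=\{n_0,\ldots,n_{j-1}\}$ and $t=\{n_1,\ldots,n_j\}$ lie in $\cB^-$ and satisfy $G_s\minor G_t$. If $s\notin\cB$, then $t$ is a proper subset of $s\cup\{n_j\}\in\cB^-$, so $t\notin\cB$. The second observation with $m=n_j$ then provides $n_{j+1}$. This process has to stop with $s\in\cB$. The first observation then gives $A_s\minor A_{t'}$ with $s\lhd t'$, a contradiction. So $(G_{\{n\}})_{n\in N}$ is a bad sequence, which proves (\ref{array}).

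\medskip

In the opposite direction we use the theorem of Georgakopoulos~\cite{G25} that if the finite graphs are better-quasi-ordered, then the countable rayless graphs are well-quasi-ordered.

\begin{enumerate}[resume=claims]
\item\label{rayless} If the finite graphs are better-quasi-ordered, then the connected, locally finite, rooted graphs with finite blocks are well-quasi-ordered.
\end{enumerate}

Informally, we approximate such a graph $A$ by rayless graphs in which every step away from the root requires choosing a smaller ordinal.

Formally, the \emph{child blocks} of a vertex $v$ of $A$ are the blocks in which $v$ is the vertex closest to the root. Their other vertices are the \emph{children} of $v$. The root has \emph{level} $0$, and the children of a vertex of level $i$ have level $i+1$. Let $A[j]$ be the finite subgraph induced by the vertices of level at most $j$.

By recursion on the countable ordinal $\alpha$ we define a graph $C(v,\alpha)$, rooted at a copy of $v$. Let $B_1,\ldots,B_d$ be the child blocks of $v$. For each $\beta<\alpha$ we attach to the root one \emph{option}, which consists of
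\begin{itemize}
\item a clique on new copies $v_0,\ldots,v_d$ of $v$;
\item for each $i\geq1$, a copy of $B_i$ in which $v_i$ plays the role of $v$;
\item for each child $w$ of $v$, a copy of $C(w,\beta)$ rooted at the copy of $w$ just created.
\end{itemize}
The option is attached by a single edge from the root to $v_0$. Edges in the copies of blocks of $A$ are \emph{solid}, and all other edges are \emph{light}.

To obtain $C(A,\alpha)$, take $C(v,\alpha)$ for the root $v$ of $A$. For every solid edge, add countably infinitely many \emph{auxiliary} vertices adjacent just to its two ends. Also add a copy of $K_{3,\aleph_0}$ in which the root is one of the three \emph{hubs}, the vertices of infinite degree. By induction on $\alpha$, the graph $C(A,\alpha)$ is countable and rayless.

Let $A$ and $B$ be graphs as in (\ref{rayless}) with $A\not\minor B$ as rooted graphs; in particular, $A$ has an edge. We shall show that $C(A,\alpha)\not\minor C(B,\alpha)$, as unrooted graphs, for all sufficiently large countable $\alpha$. This suffices, since it turns any bad sequence $(A_n)$ into a bad sequence $(C(A_n,\alpha))$ of countable rayless graphs.

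Consider a model of $C(A,\alpha)$ in $C(B,\alpha)$, where $\alpha\geq1$. In every block of $C(B,\alpha)$ other than the added $K_{3,\aleph_0}$, all but finitely many vertices are auxiliary. So no such block has a $K_{3,\aleph_0}$ minor, and the branch sets of the three hubs contain one hub each. The branch set of the root contains the root. Otherwise the model of $C(A,\alpha)$ minus its other two hubs would lie in a star, although that graph contains a cycle.

A solid edge $uw$ of $C(A,\alpha)$ and its auxiliary vertices form a $2$-connected graph. Its host is not the $K_{3,\aleph_0}$, because the branch set of $u$ or that of $w$ contains no hub. Hence, within the host, some auxiliary vertex of $uw$ has a single auxiliary vertex as its branch set. So the branch sets of $u$ and $w$ are joined by a solid edge, and we choose one to represent $uw$. We also choose an edge to represent each light edge, and a spanning tree of each branch set.

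Let $\alpha>\beta_0>\cdots>\beta_{j-1}$ with $j\geq1$. Starting from the root of $C(A,\alpha)$, select the option $\beta_i$ at each vertex of level $i<j$ that is reached. This selects one solid copy of every edge of $A[j]$. For every vertex $v$ of $A[j]$ it selects a set of copies of $v$, which is a single vertex or is spanned by a star of light edges with centre $v_0$. The spanning trees of their branch sets, joined by the edges representing this star, form a tree. Let $Y_v$ be its smallest subtree that meets the edges representing the edges of $A[j]$ at $v$ and, if $v$ is the root, contains the root of $C(B,\alpha)$. The trees $Y_v$ are finite and disjoint, and they can only grow when the sequence $\beta_0,\ldots,\beta_{j-1}$ is extended. Let $M$ be the connected graph formed by the $Y_v$ and the solid edges representing the edges of $A[j]$.

We claim that $M$ meets at most one option at any vertex $u$ of $C(B,\alpha)$. Suppose that it meets two, $O$ and $O'$. The light edges from $u$ to $O$ and $O'$ then lie in the same tree $Y_v$. By the minimality of $Y_v$, the options $O$ and $O'$ contain edges representing two edges $vw$ and $vw'$ of $A[j]$. Since $u\in Y_v$, the vertex $v$ separates $w$ and $w'$ from each other and from the root in $A[j]$. So these edges lie in different child blocks $B_i,B_{i'}$ of $v$. The branch sets of $v_i$ and $v_{i'}$ are adjacent and meet $O$ and $O'$, respectively. So one of them, say that of $v_i$, contains $u$. But $C(A,\alpha)$ contains a path from its root to $v_{i'}$ that avoids $v_i$. The model of this path joins the root of $C(B,\alpha)$ to $O'$ while avoiding $u$, a contradiction.

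By this claim, all copies in $M$ of a given vertex $b$ of $B$ lie in one set $F$, consisting of the root of a copy of some $C(b,\gamma)$ and the clique $b_0,\ldots,b_d$ of at most one of its options. Every path of $C(B,\alpha)$ between two vertices of $F$ stays in $F$, and so consists of light edges. As $M$ is connected, only one tree $Y_v$ contains copies of $b$. Thus, ignoring auxiliary vertices and replacing every copy of a vertex of $B$ by that vertex, we turn the $Y_v$ into a rooted model of $A[j]$ in $B$.

Consider the tree whose nodes are the finite sequences of rooted models of $A[1],\ldots,A[j]$ in $B$ in which every branch set is finite and is contained in the corresponding branch set of the next model. This tree is countable. It has no infinite branch, because $A\not\minor B$. So it has a countable ordinal rank, which does not depend on $\alpha$. We have just mapped the tree of decreasing sequences of ordinals below $\alpha$ into it, preserving proper extensions. The latter tree has rank $\alpha$, so $\alpha$ is at most the rank of the former. This proves (\ref{rayless}).

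\section{From well-quasi-ordering to ubiquity}

\noindent For an edge $e$ of the tree $T$ in a rooted tree-decomposition of a graph $G$, write $V_e$ for its adhesion set and $G_e$ for the subgraph induced by all the parts above $e$. We use two known results.

Albrechtsen, Jacobs, Knappe and Pitz~\cite[Theorem~1]{AJKP} proved that every graph with a tree-decomposition into finite parts, and hence every countable graph, has a rooted one with the following properties. For every edge $e$, the graph $G_e-V_e$ is non-empty and connected, and its neighbourhood is $V_e$. Between the parts of any two comparable nodes $s<t$ there are $\min\{|V_e|\colon e\in E(sTt)\}$ disjoint paths.

Bowler et al.~\cite[Theorem~1.5]{U3} proved that a connected, locally finite graph is ubiquitous if it has an \emph{extensive} tree-decomposition. The following conditions suffice for a rooted tree-decomposition to be extensive:
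\begin{itemize}
\item $T$ is locally finite, the parts are finite, and each vertex lies in finitely many parts.
\item For every edge $e$ of $T$ there are disjoint rays $(R_v)_{v\in V_e}$ in one end, with $R_v$ starting at $v$, and there are edges $f$ arbitrarily far above $e$ with the following property. Each $R_v$ meets $V_f$ in exactly one vertex, and $G_e$ has a model in $G_f$ in which the branch set of $v$ contains that vertex.
\end{itemize}
The next step combines these results, using well-quasi-ordering in the same way as it is used for bounded tree-width in~\cite{U3}.

\begin{enumerate}[resume=claims]
\item\label{ubiq} Let $G\in\cT$. Suppose that the connected $k$-rooted subgraphs of $G$ are well-quasi-ordered whenever some end of $G$ contains $k$ disjoint rays. Then $G$ is ubiquitous.
\end{enumerate}

Finite graphs are ubiquitous, so let $G$ be infinite, and take the tree-decomposition from~\cite{AJKP}. Deleting a part from $G$ leaves finitely many components, so $T$ is locally finite. Along a rooted ray of $T$ the graphs $G_e-V_e$ decrease and have empty intersection, and every vertex of $V_e$ has a neighbour in $G_e-V_e$. As $G$ is locally finite, no vertex lies in infinitely many of these sets $V_e$. By K\H{o}nig's lemma, each vertex lies in finitely many parts.

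On a given rooted ray of $T$, choose edges $e_1<e_2<\cdots$ with disjoint adhesion sets such that no edge of the ray above $e_i$ has a smaller adhesion set than $e_i$. There are $|V_{e_i}|$ disjoint paths from $V_{e_i}$ to $V_{e_{i+1}}$, with their inner vertices in $G_{e_i}-V_{e_i}$ but outside $G_{e_{i+1}}$. Concatenating these path systems gives $|V_{e_i}|$ disjoint rays that start in $V_{e_i}$ and meet every later $V_{e_j}$ exactly once. They have tails in every $G_{e_j}-V_{e_j}$, so they belong to one end. This end is thin, so $|V_{e_i}|$ is eventually constant, say equal to $k$.

From that point on, root $G_{e_i}$ at $V_{e_i}$, ordered according to the $k$ rays. Contracting segments of the rays shows that $G_{e_j}\minor G_{e_i}$ as $k$-rooted graphs whenever $j>i$. A well-quasi-order has no infinite strictly descending chain. So for all large $i$ we also have $G_{e_i}\minor G_{e_j}$ for every $j>i$. Mark these edges $e_i$.

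Do this for every rooted ray of $T$, and then contract all unmarked edges, merging the corresponding parts. Every contracted subtree is rayless and locally finite, and hence finite. So the new tree-decomposition is extensive, which proves (\ref{ubiq}).

\medskip

Lastly, roots can be encoded within $\cT$.

\begin{enumerate}[resume=claims]
\item\label{roots} If $\cT$ is well-quasi-ordered, then so are the $k$-rooted graphs in $\cT$, for every $k$.
\end{enumerate}

Graphs in $\cT$ have no $K_{\aleph_0}$ minor. Given a sequence of $k$-rooted graphs in $\cT$, choose $Z$ for them as in (\ref{marker}). A \emph{unit of weight $j$} consists of $j$ copies of $Z$ whose first cliques are joined completely. For a graph $A$ in the sequence, obtain $\hat A\in\cT$ by attaching two new units of weight $1$ to every vertex, and a further unit of weight $i+1$ to the $i$th root, each by a single edge. It suffices to show that $\hat A\minor\hat B$ implies $A\minor B$ as $k$-rooted graphs.

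Units are $2$-connected and $Z\not\minor B$, so every unit of $\hat A$ is hosted by a unit of $\hat B$. By (\ref{rank}), ends of largest rank go to ends of largest rank. No two go to the same end, since that would give it four disjoint rays. So a unit of weight $j$ hosts units of total weight at most $j$. Working down from the heaviest, we see that the unit of weight $i+1$ in $\hat B$ hosts precisely the unit of weight $i+1$ in $\hat A$, and that all units of $\hat A$ have different hosts.

For a vertex $v$ of $A$, let $Y_v$ be the union of the branch sets of $v$ and of the units attached to it. This set is connected and meets two different units of $\hat B$. So whenever it meets a unit, it contains the vertex of $B$ to which that unit is attached. Hence the sets $Y_v\cap V(B)$ form a $k$-rooted model of $A$ in $B$. This proves (\ref{roots}).

\section{The proofs of Theorems~\ref{thm_blocks} and~\ref{thm_general}}

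\begin{proof}[Proof of Theorem~\ref{thm_blocks}]
Suppose that the finite graphs are better-quasi-ordered. No end of a graph with finite blocks contains two disjoint rays. So by (\ref{rayless}) and (\ref{ubiq}), every connected, locally finite graph with finite blocks is ubiquitous.

Suppose that the finite graphs are not better-quasi-ordered. Then (\ref{array}) gives a bad sequence of connected, locally finite, rooted graphs $A_n$ with finite blocks and countably many ends. Let $Z$ be a locally finite tree with countably many ends, one of which has larger rank than all ends of all the $A_n$. By (\ref{rank}), it satisfies the assumptions of (\ref{chain}). So some connected, locally finite graph with finite blocks is not ubiquitous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_general}]
If the locally finite graphs are not better-quasi-ordered, then (\ref{array}) gives a bad sequence of connected, locally finite, rooted graphs. A connected rooted graph with a $K_{\aleph_0}$ minor contains every countable rooted graph as a minor. So after discarding the first term, no term has a $K_{\aleph_0}$ minor. By (\ref{marker}) and (\ref{rank}) there is a graph $Z\in\cT$ satisfying the assumptions of (\ref{chain}), and the Ubiquity Conjecture fails.

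If the bad array lies in $\cT$, then so does the resulting non-ubiquitous graph. Hence (i) implies (ii). Every better-quasi-order is a well-quasi-order, so (ii) implies (iii). Finally, (iii) implies (i) by (\ref{roots}) and (\ref{ubiq}).
\end{proof}

A single accumulation point of ends already leads from Andreae's theorem on graphs with finite blocks and finitely many ends to an open problem about finite graphs. Suppose that $\cC_1,\cC_2,\ldots$ are minor-closed classes of finite graphs with $\cC_m\not\subseteq\cC_n$ whenever $m<n$. Choosing $A_{\{m,n\}}\in\cC_m\setminus\cC_n$ gives a bad array on the barrier of pairs, and it stays bad when we add to each graph a vertex adjacent to all others. The graphs $G_{\{n\}}$ from (\ref{array}) then contain no two disjoint rays, so in (\ref{chain}) we may take a double ray for $Z$. The resulting non-ubiquitous graph has finite blocks and only one non-isolated end. Thus the Ubiquity Conjecture for such graphs alone would imply that the minor-closed classes of finite graphs are well-quasi-ordered by inclusion, which is open; see~\cite{G25}.

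\end{document}
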